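\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oFq}{\overline{\mathbb{F}}_q}
\newcommand{\ok}{\bar{k}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gt}{G_{\mathrm{tor}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[The inverse problem for $t$-motives]{The inverse Galois problem for Frobenius difference equations and $t$-motives}
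\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem in Papanikolas' Galois theory of Frobenius difference equations: a linear algebraic group over $\Fq(t)$ is a Galois group if and only if it is smooth, connected and unirational. We also determine which reductive groups, and more generally which extensions of reductive groups by split unipotent groups, are Galois groups of $t$-motives.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Classical inverse problems}
Every complex linear algebraic group is the Galois group of a linear differential equation over $\mathbb{C}(x)$. This is a theorem of C.~and M.~Tretkoff \cite{TT79}, which Hartmann \cite{H05} extended to all algebraically closed constant fields of characteristic zero. The arithmetic counterpart, raised by Serre \cite{S94}, asks which groups are Galois groups of motives. Here even single cases are difficult, as one sees from the work of Dettweiler--Reiter \cite{DR10} and Yun \cite{Y14} on exceptional groups. This article treats the analogues of both questions in positive characteristic.

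\subsection{Frobenius difference equations}
Let $k=\Fq(\theta)$. Building on Anderson's $t$-motives \cite{A86}, Papanikolas \cite{P08} developed a Galois theory for equations $\Psi^{(-1)}=\Phi\Psi$ with $\Phi\in\GL_r(\ok(t))$. Such an equation defines a \emph{pre-$t$-motive}. If it has a rigid analytic solution, it has a Galois group, which is a smooth connected linear algebraic group over $\Fq(t)$.

Particular Galois groups have been computed for use in transcendence theory, for instance in \cite{P08,CP12,BCPW22}. The closest general result on the inverse problem known to us is Maier's analogue of Nori's theorem \cite{M14}. She showed that a simply connected semisimple group defined over $\Fq$ occurs once $q$ is replaced by a suitable power.

Our first result, Theorem~\ref{T:A}, gives the complete answer for every $q$:
\begin{itemize}
\item The Galois groups of pre-$t$-motives are exactly the smooth connected linear algebraic groups that are unirational over $\Fq(t)$.
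\end{itemize}
Unirationality is automatic over a perfect field, but over $\Fq(t)$ it is a real restriction.

\subsection{$t$-motives}
Roughly speaking, the $t$-motives are the pre-$t$-motives whose only finite singularity is at $t=\theta$. Their Galois groups govern the algebraic relations among periods \cite{ABP04,P08}. Having only one singularity imposes a second restriction, which concerns the largest torus quotient and resembles a familiar property of Serre's torus. Theorem~\ref{T:B} shows that for extensions of reductive groups by split unipotent groups there is no other. Among the consequences are the following.
\begin{itemize}
\item Every connected semisimple group over $\Fq(t)$, split or not, is the Galois group of a $t$-motive over $\ok$.
\item A smooth connected linear algebraic group defined over $\Fq$ is the Galois group of a $t$-motive if and only if Frobenius has no repeated eigenvalue on its character group.
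\end{itemize}

\subsection{Outline and some remarks}
The results are stated in \S2. In \S3 we prove a criterion for an equation to have a given group $G$. Frobenius elements account for the subgroup generated by the tori of $G$, and poles along orbits $\{\beta^{q^i}\}$ account for the remaining unipotent quotient. Theorem~\ref{T:A} is proved in \S4, and Theorem~\ref{T:B} in \S5.

Bounding a Galois group from below by specialization to finite fields is an idea of Matzat \cite{Mat04}, developed for difference equations in \cite{M14}. Following poles along an orbit is a technique used in \cite{P08} for Carlitz logarithms. The link with Galois representations is the one used in \cite{CP12}.

For $t$-motives, as opposed to pre-$t$-motives, we do not classify the groups outside the class described in \S1.3. Nor do we claim that the $t$-motives we construct are pure or mixed.

\section{Main results}
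\subsection{Notation}
\begin{center}
\begin{tabular}{l@{\ $=$\ }p{4.1in}}
$\Fq$ & the field with $q$ elements, of characteristic $p$.\\
$F,\ k$ & $\Fq(t)$ and $\Fq(\theta)$.\\
$\CC$ & the completed algebraic closure of $\Fq(\!(1/\theta)\!)$, with absolute value $|\cdot|$.\\
$\ok,\ K$ & the algebraic closure of $k$ in $\CC$, and $\ok(t)$.\\
$\TT,\ \LL$ & the Tate algebra of the disc $|t|\le1$ over $\CC$, and its fraction field.\\
$\|\cdot\|$ & the Gauss norm on $\LL$, extended to arrays as a maximum.\\
$f^{(i)}$ & the result of raising the coefficients of $f$ to the power $q^i$.\\
$\Res_{E/F}$ & Weil restriction.
\end{tabular}
\end{center}
Twisting acts on $X(K)$ and $X(\LL)$ for every $F$-scheme $X$. A point or divisor on a curve over $\Fq$ is called \emph{constant} if it is defined over $\oFq$. The \emph{orbit} of a non-constant $\beta\in\ok$ is the infinite set $\{\beta^{q^i}:i\in\mathbb{Z}\}$.

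\subsection{Galois groups}
A pre-$t$-motive is a finite-dimensional $K$-vector space $M$ with an additive bijection $\sigma$ such that $\sigma(fm)=f^{(-1)}\sigma(m)$. Let $\Phi$ represent $\sigma$, and put $A=\Phi^{(1)}\in\GL_r(K)$. Then $M$ is \emph{rigid analytically trivial} if there is $\Psi\in\GL_r(\LL)$ with
\begin{equation}\label{E:main}
\Psi=A\Psi^{(1)}.
\end{equation}
Let $\Gamma_\Psi$ be the smallest closed $F$-subscheme of $\GL_r$ containing the point $(\Psi\otimes1)^{-1}(1\otimes\Psi)$ of $\GL_r(\LL\otimes_K\LL)$.

\begin{theorem}[Papanikolas, {\cite[\S\S3--4]{P08}}]\label{T:P}
The rigid analytically trivial pre-$t$-motives form a neutral Tannakian category over $F$, with fiber functor $M\mapsto(\LL\otimes_KM)^\sigma$. The Galois group of $M$ is isomorphic to $\Gamma_\Psi$, which is a smooth geometrically connected subgroup of $\GL_r$. The Zariski closure of $\Psi$ in $\GL_{r/K}$ is a right torsor under $\Gamma_\Psi\times_FK$.
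\end{theorem}

If $G\subset\GL_r$ is an $F$-subgroup and $\Psi\in G(\LL)$, then $\Gamma_\Psi\subset G$. Moreover, by descent along $\LL/K$, for any homomorphism $\pi:G\to Q$ of affine $F$-groups we have
\begin{equation}\label{E:descent}
\pi(\Gamma_\Psi)=1\iff\pi(\Psi)\in Q(K).
\end{equation}

An \emph{Anderson $t$-motive} is a $\ok[t,\sigma]$-module $\mathsf M$, free of finite rank over $\ok[t]$ and over $\ok[\sigma]$, such that $(t-\theta)^j\mathsf M\subset\sigma\mathsf M$ for some $j$. As in \cite{P08}, a \emph{$t$-motive} is an object of the Tannakian subcategory generated by those $K\otimes_{\ok[t]}\mathsf M$ that are rigid analytically trivial.

\subsection{Statements}
An $F$-variety is \emph{unirational} if it is the target of a dominant rational map over $F$ from an affine space.

\begin{theorem}\label{T:A}
An affine group scheme $G$ of finite type over $F$ is the Galois group of a rigid analytically trivial pre-$t$-motive if and only if $G$ is smooth, connected and unirational. In that case the matrix $A$ can be chosen in $G(k(t))$.
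\end{theorem}

For example, when $p>2$ the smooth connected subgroup $y^p=x-tx^p$ of $\Ga^2$ does not occur, because it is a curve of positive genus over $F$.

\begin{theorem}\label{T:B}
Let $G$ be an extension of a connected reductive $F$-group by an $F$-split smooth connected unipotent group, and let $S$ be the largest torus quotient of $G$. The following are equivalent.
\begin{enumerate}
\item $G$ is the Galois group of a $t$-motive.
\item The Galois module $X_*(S)\otimes\mathbb{Q}$ is generated by one element.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every connected semisimple group over $F$ is the Galois group of a $t$-motive.
\end{corollary}

\begin{corollary}
Let $G$ be a smooth connected linear algebraic group over $\Fq$. Then $G_F$ is the Galois group of a $t$-motive if and only if Frobenius has no repeated eigenvalue on $X^*(G_{\oFq})\otimes\mathbb{C}$.
\end{corollary}
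\begin{proof}
Over a perfect field the unipotent radical is defined and split. A rational representation of a finite cyclic group is generated by one element exactly when it is multiplicity free.
\end{proof}

Thus $\GL_2\times\GL_2$ is the Galois group of a pre-$t$-motive but not of a $t$-motive.

\subsection{Facts on algebraic groups}
We use the following results on smooth connected affine $F$-groups.
\begin{enumerate}
\item[(G1)] A family of geometrically integral subvarieties through $1$ generates a smooth connected subgroup, in which some finite product of these subvarieties and their inverses is dense. Tori and connected reductive groups are unirational \cite[2.2, 18.3]{B91}.
\item[(G2)] The subgroup $\Gt$ generated by the $F$-tori of $G$ is normal and unirational, and $G/\Gt$ is unipotent \cite[A.2.11]{CGP15}.
\item[(G3)] A split unipotent group is an affine space, and its torsors over affine schemes are trivial. A unipotent group admitting a dominant morphism from an affine space is split. A split commutative unipotent group killed by $p$ is a power of $\Ga$. See \cite[App.~B]{CGP15}.
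\item[(G4)] Over a field $F$ with $[F:F^p]\le p$, an extension of a unirational group by a unirational group is unirational (Rosengarten \cite{R}).
\end{enumerate}
Fact (G4) is used only once, at the end of \S4.

\section{A criterion for computing Galois groups}
\subsection{Frobenius elements}
Suppose that \eqref{E:main} holds with $A\in\GL_r(L(t))$, where $L\subset\ok$ is finite over $k$. Let $v\in\Fq[t]$ be a prime at whose roots $\Psi^{\pm1}$ are regular; almost every prime has this property. For an $\Fq$-algebra $R$ put $R\{v\}=\varprojlim R[t]/v^j$. Then $\Psi\in\GL_r(\CC\{v\})$.

Call a place $\fp$ of $L$ \emph{good} if $A\in\GL_r(\cO_\fp\{v\})$. Almost all places are good. If $\fp$ is good and has degree $d$ over $\Fq$, we denote reduction by a bar and put
\[ N_\fp(A)=\bar A\,\bar A^{(1)}\cdots\bar A^{(d-1)}. \]

\begin{lemma}\label{L:Frob}
We have $\Psi\in\GL_r(L^{\rm sep}\{v\})$, and $\rho(g)=\Psi^{-1}g(\Psi)$ defines a continuous representation $\Gal(L^{\rm sep}/L)\to\GL_r(\Fq\{v\})$. It maps an open subgroup into $\Gamma_\Psi(F_v)$. At a good place $\fp$ the coefficients of $\Psi$ are integral, $\rho$ is unramified, and
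\[ \rho(\mathrm{Frob}_\fp)=\bar\Psi^{-1}N_\fp(A)^{-1}\bar\Psi, \]
where $\bar\Psi\in\GL_r(\oFq\{v\})$ is the reduction at the chosen place above $\fp$.
\end{lemma}
\begin{proof}
Modulo $v^j$, the matrix $\Psi$ lies in the fiber over $A$ of the Lang map $X\mapsto X(X^{(1)})^{-1}$, which is finite \'etale. This gives the assertions on separability, integrality and ramification.

Since $g(\Psi)$ also solves \eqref{E:main}, the matrix $\rho(g)$ is fixed by twisting. Hence it lies in $\GL_r(\Fq\{v\})$ and equals its own reduction. The formula now follows from $\bar\Psi=N_\fp(A)\bar\Psi^{(d)}$.

The torsor in Theorem~\ref{T:P} is defined by equations with coefficients in $L'[t]$ for some finite $L'/L$. If $g$, extended to $\ok$, fixes $L'$, then $\Psi$ and $g(\Psi)$ are both points of this torsor. So $\rho(g)$ is a point of $\Gamma_\Psi$.
\end{proof}

The next lemma is a form of the Tate conjecture of Taguchi and Tamagawa (cf.~\cite{T95}). We include a proof because $A$ may have arbitrary poles.

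\begin{lemma}\label{L:Tate}
If $\rho$ has finite image, then $\Psi\in\GL_r(K)$.
\end{lemma}
\begin{proof}
We first show that $\Psi$ is meromorphic on $\CC$. A suitable polynomial multiple $Y$ of $\Psi$ has entries in $\TT$. It satisfies $cY=BY^{(1)}$, where $c$ is a monic polynomial with roots in the closed unit disc and $B$ converges on a closed disc of radius $R>1$.

Let $\epsilon_j$ be the largest absolute value of a coefficient of $Y$ of index at least $j$. If $\epsilon_j>0$ and $l$ is the last index at which it is attained, then the coefficient of $t^{l+\deg c}$ in $cY$ has absolute value $\epsilon_j$. Hence, for some constant $C$,
\[ \epsilon_j\le C\max_{0\le i\le j}R^{-i}\epsilon_{j-i}^q. \]
Since $C\epsilon_j^{q-1}<1$ for large $j$, induction gives $\epsilon_j=O(R^{-j})$. So $Y$ converges for $|t|<R$, and the equation continues it meromorphically to $|t|<R^{q^i}$ for every $i$.

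Now expand $\Psi$ at a root $\zeta$ of $v$. By hypothesis the coefficients lie in one finite extension of $L$. They are integral at almost all places. At the other places they grow at most geometrically, by induction from $\Psi^{(\deg v)}=A'\Psi$, where $A'$ is rational and regular at $\zeta$. A power series over a global field that has these two properties, and is meromorphic on the whole line at one place, is rational. This is the Borel--Dwork criterion \cite[Thm.~3]{D60}, whose proof by the product formula applies to every global field.
\end{proof}

\subsection{Poles along an orbit}
For a non-constant $\beta\in\ok$, the local ring $\cO_\beta=\ok[t]_{(t-\beta)}$ contains $F$. If $Q$ is an affine $F$-group, we say that $y\in Q(K)$ has a \emph{pole} at $\beta$ if $y\notin Q(\cO_\beta)$.

\begin{lemma}\label{L:poles}
Let $Q$ be commutative and $y\in Q(K)$. If $y-y^{(1)}$ has a pole in some orbit, then it has at least two poles in that orbit.
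\end{lemma}
\begin{proof}
The poles of $y^{(1)}$ are the $q$-th powers of those of $y$. So $y$ has a pole in the orbit. Let $\beta^{q^i}$ be the first and $\beta^{q^j}$ the last. Then $y-y^{(1)}$ has poles at $\beta^{q^i}$ and $\beta^{q^{j+1}}$.
\end{proof}

\subsection{The criterion}
Let $G\subset\GL_r$ be smooth and connected. Call $A\in G(K)$ \emph{small} if its entries lie in $\TT$ and $\|A-1\|<1$. In that case
\[ \Psi_A=AA^{(1)}A^{(2)}\cdots \]
converges in $\GL_r(\TT)$, lies in $G(\LL)$ and solves \eqref{E:main}. In the next proposition we take $v=t$.

\begin{proposition}\label{P:crit}
Let $T_1,\dots,T_m$ be $F$-tori of $G$. Let $\gamma_1,\dots,\gamma_m$ be elements of $G(F)\cap\GL_r(\Fq[\![t]\!])$ such that $\prod_i\gamma_i^{-1}T_i\gamma_i$ is dense in $\Gt$. Then there is $n\ge1$ such that $\Gamma_{\Psi_A}=G$ whenever $L/k$ is finite, $A\in G(L(t))$ is small, and the following hold.
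\begin{enumerate}
\item For each $i$ there is a good place $\fp_i$ such that $N_{\fp_i}(A)$ lies in $T_i(F)$ and generates a dense subgroup of $T_i$.
\item The matrix $\Psi_A\bmod t^n$ has coefficients in $L$, and its reduction at $\fp_i$ is $\gamma_i\bmod t^n$.
\item If $\pi:G\to Q$ is a surjection onto a nontrivial commutative unipotent group, then $\pi(A)$ is not of the form $y-y^{(1)}$ with $y\in Q(K)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By semicontinuity of fiber dimension, the product $\prod_ic_i^{-1}T_ic_i$ has dimension at least $\dim\Gt$ for all $(c_i)$ in a Zariski neighborhood of $(\gamma_i)$ in $\GL_r^m$. We may take the neighborhood to be $\{P\ne0\}$, where $P$ is a polynomial over $\Fq[t]$. Choose $n>\ord_tP(\gamma_1,\dots,\gamma_m)$.

Put $\Gamma=\Gamma_{\Psi_A}\subset G$, and let $c_i\in\GL_r(\oFq[\![t]\!])$ be a reduction of $\Psi_A$ above $\fp_i$. By (2) we have $P(c_1,\dots,c_m)\neq0$. By Lemma~\ref{L:Frob}, a positive power of $c_i^{-1}N_{\fp_i}(A)c_i$ lies in $\Gamma$. As $T_i$ is connected, (1) shows that $\Gamma$ contains $c_i^{-1}T_ic_i$ over $\oFq(\!(t)\!)$. These tori lie in $\Gt$ because $G/\Gt$ is unipotent. Comparing dimensions gives $\Gamma\supset\Gt$.

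Suppose that $\Gamma\neq G$. A proper subgroup of the nilpotent group $G/\Gt$ does not surject onto its abelianization. So $\Gamma$ is killed by some $\pi$ as in (3). By \eqref{E:descent}, $y=\pi(\Psi_A)$ lies in $Q(K)$. Then $\pi(A)=y-y^{(1)}$, contrary to (3).
\end{proof}

\subsection{Normalized maps}
Let $\kappa/\Fq$ be finite and let $X$ be a tuple of variables. A rational function is \emph{$n$-normalized} if it has the form
\[ t^nP/(1+tP'),\qquad P,P'\in\kappa[t,X],\quad P|_{X=0}=P'|_{X=0}=0. \]
Such a function lies in $t^n\kappa[X][\![t]\!]$. A map $\phi$ to $\GL_r$ is $n$-normalized if the entries of $\phi-1$ are.

If a rational function over $\kappa(t)$ is regular and zero at $X=0$, then replacing $X$ by $aX$ makes it $n$-normalized, for every sufficiently divisible nonzero $a\in\Fq[t]$. We call this \emph{rescaling}. If $\phi$ is a normalized map to $G$ and $x$ is a tuple in $K\cap\TT$ with $\|x\|<1$, then $\phi(x)$ is small.

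\section{Proof of Theorem~\ref{T:A}}
The proof has two steps.
\begin{enumerate}
\item[{\bf Step I}:] Every smooth connected unirational group occurs.
\item[{\bf Step II}:] Every group that occurs is unirational.
\end{enumerate}
The necessity of smoothness and connectedness is part of Theorem~\ref{T:P}.

\subsection{Proof of Step I}
Let $G\subset\GL_r$ be smooth, connected and unirational.

\begin{lemma}\label{L:curve}
For each $n$ there is an $n$-normalized rational map $\phi:\mathbb{A}^1\dashrightarrow G$ over $F$ such that $\phi(s)$ satisfies condition (3) of Proposition~\ref{P:crit} for every non-constant $s\in k$.
\end{lemma}
\begin{proof}
Take a dominant rational map from an affine space to $G$ sending $0$ to $1$, and restrict it to $F$-lines through $0$. By (G1) we obtain finitely many rational maps $\omega_j:\mathbb{P}^1\dashrightarrow G$, with $\omega_j(0)=1$, whose images generate $G$. After M\"obius transformations fixing $0$, their sets of poles are pairwise disjoint and avoid $\infty$. Put $\omega=\prod_j\omega_j$.

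Let $\pi:G\to Q$ be as in (3). Some $\pi\omega_j$ is not a constant map, so it has a pole because $Q$ is affine. The other factors are regular there. Hence $\pi\omega$ has a pole.

Let $h$ denote the absolute logarithmic height on $\bar F$ and on $\ok$, with $h(t)=h(\theta)=1$. Put $\phi(X)=\omega(aX)$. The poles $\delta\in\bar F^\times$ of $\phi$ satisfy $h(\delta)=\deg a+O(1)$. Choose $a$, independently of $\pi$, so that $\phi$ is $n$-normalized and these heights are positive with all ratios less than $q$.

Let $\delta$ be a pole of $\pi\phi$, with minimal polynomial $m_\delta\in\Fq[t,X]$. This polynomial involves both variables. So $m_\delta(t,s)$ has a root $\beta$, which is non-constant, and $(t,\delta)\mapsto(\beta,s)$ defines an isomorphism $F(\delta)\cong\Fq(\beta,s)$. A polynomial prime to $m_\delta$ does not vanish at $(\beta,s)$, so $\beta$ is a pole of $\pi\phi(s)$. Every non-constant pole of $\pi\phi(s)$ arises in this way.

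The isomorphism gives $h(\beta)=h(s)/h(\delta)$. Since $h(\beta^q)=qh(\beta)$, no two distinct poles lie in the same orbit. Now apply Lemma~\ref{L:poles}.
\end{proof}

By (G1) there are $F$-tori $T_1,\dots,T_m$ whose product is dense in $\Gt$. Take all $\gamma_i=1$, and let $n$ be given by Proposition~\ref{P:crit}.

Choose a finite Galois extension $E/F$ and surjections $\nu_i:(\Res_{E/F}\Gm)^\ell\to T_i$. Let $\cO_E$ be the integral closure of $\Fq[t]$ in $E$, and use a basis of $\cO_E$ as coordinates. For suitable $a$, the maps $\phi_i(X)=\nu_i(1+aX)$ are $n$-normalized.

Choose $\ell$ distinct primes of $\Fq[t]$ that split completely in $E$ and do not divide $a$. By the Chinese remainder theorem there is $x\in\cO_E^\ell$ with the following property. The $j$-th component of $1+ax$ has valuation one at one place above the $j$-th prime, and is a unit at all other places above the $\ell$ primes. The conjugates of the components are then multiplicatively independent. Hence $\phi_i(x)$ generates a dense subgroup of $T_i$.

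Let $\fp_1,\dots,\fp_m$ be distinct finite places of $k$. By weak approximation there are $s,s_1,\dots,s_m\in k^\times$, of absolute value less than $1$, with $s\equiv0$ and $s_i\equiv\delta_{ij}$ modulo $\fp_j$. With $\phi$ as in Lemma~\ref{L:curve}, put
\[ A=\phi_1(s_1x)\cdots\phi_m(s_mx)\,\phi(s)\in G(k(t)). \]
This matrix is small. Each $\fp_i$ is good and $N_{\fp_i}(A)=\phi_i(x)^{\deg\fp_i}$, which gives (1). We have $\Psi_A\equiv1\bmod t^n$, which gives (2). Tori map trivially to unipotent groups, so Lemma~\ref{L:curve} gives (3). Therefore $\Gamma_{\Psi_A}=G$.

\subsection{Proof of Step II}
We begin with the commutative case.

\begin{proposition}\label{P:comm}
Every commutative unipotent quotient $Q$ of the Galois group of a rigid analytically trivial pre-$t$-motive is unirational.
\end{proposition}
\begin{proof}
\emph{Reduction to rank one.} Let $D$ be the commutative $F$-algebra spanned by $Q$ in a faithful representation, and let $\DD$ be its algebraic group of units. The action of $Q$ on $D$ by multiplication corresponds to a pre-$t$-motive with Galois group $Q$ and an action of $D$. It is free of rank one over the Artinian ring $D\otimes_FK$, since this is so after extension to $\LL$. We may therefore assume that
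\[ Q=\Gamma_\psi\subset\DD,\qquad \psi=f\psi^{(1)},\qquad\psi\in\DD(\LL),\quad f\in\DD(L(t)). \]

Enlarge $L$ so that the representation of Lemma~\ref{L:Frob} takes values in $Q$. Let $C$ be the smooth projective curve over $\Fq$ with function field $L$. We regard $f$ as a rational map $C_F\dashrightarrow\DD$ and extend it multiplicatively to divisors. For almost all places $\fp$ we have $f(\fp)=N_\fp(f)$. Since $\DD$ is commutative, Lemma~\ref{L:Frob} gives
\begin{equation}\label{E:Hecke}
f(\fp)=\rho(\mathrm{Frob}_\fp)^{-1}\in Q(F).
\end{equation}

\emph{Values on principal divisors.} By Rosenlicht's theorem \cite[Ch.~III, V]{S88}, there are an effective divisor $\fm$ on $C_F$ and a homomorphism $\lambda:\Res_{\fm/F}\Gm\to\DD$ such that
\[ f(\dv x)=\lambda(x|_\fm) \]
for all rational functions $x$ invertible along $\fm$. The theorem gives $\lambda$ over $\bar F$. It is defined over $F$ because it maps the dense set of $F$-points to $F$-points.

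Write $\fm=\fm_0+\fm_1$, where $\fm_0$ comes from $C$ and $\fm_1$ lies over the generic point of $C$. Enlarging $\fm_0$, we may assume that it is nonzero and that \eqref{E:Hecke} holds outside its support. Put
\[ I=\{x\in L:x\equiv0\bmod\fm_0\}. \]
Let $H\subset Q$ be the Zariski closure of the group $\{f(\dv x):x\in1+I\}$.

\emph{The group $H$ is unirational.} If $\fm_1=0$ then $H=1$. Otherwise $L$ embeds in the finite $F$-algebra $\cO_{\fm_1}$, which we view as an affine space. Let $\mathcal R$ be the Zariski closure of the additive group $I$ in this space.

For nonzero $z\in L$ with $zI\subset I$ we have $z\mathcal R\subset\mathcal R$. Equality holds, because multiplication by $z$ is an automorphism of the ambient noetherian space. Taking $z\in I$, we find that $1\in\mathcal R$. Hence $1+I$ is dense in $\mathcal R$, and $\lambda$ induces a dominant rational map $\mathcal R\dashrightarrow H$.

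Fix a nonzero $z\in I$. Let $T$ be the identity component of the Zariski closure of $z^{\mathbb{Z}}$ in $\Res_{\fm_1/F}\Gm$. Some $z^{p^j}$ is semisimple, so $T$ is a torus. It stabilizes $\mathcal R$ and contains $z^e$ for some $e\ge1$. Here $z^e\ne1$, because $z$ vanishes along $\fm_0$.

The subvarieties $(T-1)x$ of $\mathcal R$, for $x\in I$, are unirational and pass through $0$. The additive subgroup that they generate contains $(z^e-1)I$, which is dense in $\mathcal R$. By (G1), $\mathcal R$ is unirational, and so is $H$.

\emph{Conclusion.} Let $\psi'$ be the image of $\psi$ in a faithful representation of $\DD/H$, and let $\rho'$ be its Galois representation at a suitable prime $v$. The values of $\rho'$ on almost all Frobenius elements lie in the image of the ray class group modulo $\fm_0$ in $(Q/H)(F)$. This image is finitely generated, commutative and killed by a power of $p$, so it is finite. By Chebotarev's theorem, $\rho'$ has finite image. Lemma~\ref{L:Tate} and \eqref{E:descent} now give $Q\subset H$.
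\end{proof}

Let $G$ be any Galois group. Put $W=G/\Gt$, and let $W=W_1\supset W_2\supset\cdots$ be its lower central series, which terminates by (G2). By Proposition~\ref{P:comm}, $W/W_2$ is unirational. The group $W_i/W_{i+1}$ is generated by the image of the iterated commutator map from $(W/W_2)^i$, so it is unirational by (G1). Since $\Gt$ is unirational, (G4) shows that $G$ is unirational. This completes the proof of Theorem~\ref{T:A}.

\section{Proof of Theorem~\ref{T:B}}
In this section $E/F$ denotes a finite Galois extension, and $C$ the smooth projective curve over $\Fq$ with function field $E$. Thus $E\otimes_FK$ is the ring of rational functions on $C_{\ok}$, which need not be connected.

\subsection{Necessity}
Every $t$-motive has a $\ok[t]$-lattice $\mathsf M$ such that $\sigma\mathsf M$ and $\mathsf M$ agree away from $t=\theta$. Indeed, Anderson $t$-motives have this property, and it passes to sums, tensor products, duals and subquotients.

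Let $S$ be a torus quotient of the Galois group of a $t$-motive, and let $E$ split $S$. A character $\chi\in X^*(S)$ makes $E$ a representation of $S$. It therefore gives a $t$-motive $M_\chi$, free of rank one over $E\otimes_FK$, with an equation $\psi_\chi=f_\chi\psi_\chi^{(1)}$. For a non-constant point $y\in C(\ok)$ put
\[ e_y(\chi)=\sum_{i\in\mathbb{Z}}\ord_{y^{(i)}}f_\chi. \]
This does not depend on the generator of $M_\chi$, and it is additive in $\chi$. Applying the lattice property to the fractional ideal $\cO_E\mathsf M$, we see that $e_y=0$ unless $t(y)$ is in the orbit of $\theta$.

The points $y$ over $\theta$ are permuted transitively by $\Gal(E/F)$. So the corresponding $e_y$ are the conjugates of a single element of $X_*(S)$. It remains to show that $\chi=0$ if $e_y(\chi)=0$ for all $y$.

Under this assumption $\dv f_\chi=D-D^{(1)}+D_0$ with $D_0$ constant. The Lang map of the Picard scheme is \'etale, so $D$ is linearly equivalent to a constant divisor. Every locally constant unit has the form $c/c^{(1)}$, by Lang's theorem. After changing the generator, we may thus assume that $f_\chi\in E\otimes_{\Fq}\oFq$. Then $\psi_\chi=c\psi_\chi^{(d)}$ for some $d\ge1$ and $c\in E^\times$.

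Give $E\otimes_F\LL$ the Gauss norm with respect to an $F$-basis of $E$. Multiplication by $c$ is an isometry, so $\|\psi_\chi\|=1$. The reduction of $\psi_\chi$ is a nonzero element of $E\otimes_{\Fq}\oFq$, and it is fixed by the $dj$-fold twist for some $j\geq1$. It follows that $c^j=1$. Hence $\psi_\chi=\psi_\chi^{(dj)}$, and $\psi_\chi\in E\otimes_FK$. So $M_\chi$ is trivial and $\chi=0$. This proves that (1) implies (2).

\subsection{Three lemmas}
The first lemma moves the singularities of an equation along their orbit, in the manner of Drinfeld's partial Frobenius.

\begin{lemma}\label{L:move}
Let $A$ be small, and suppose that all non-constant poles of $A^{\pm1}$ lie in the orbit of $\theta$. Then the pre-$t$-motive $M$ defined by $A$ is a $t$-motive.
\end{lemma}
\begin{proof}
Let $R\subset\TT$ be obtained from $\ok[t]$ by inverting all $t-\theta^{q^i}$, $i\in\mathbb{Z}$. Since $A\in\GL_r(\TT)$ has no finite constant poles, $A\in\GL_r(R)$.

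Let $\Lambda_i$ be the localization of the standard lattice at $\theta^{q^i}$. Then $\sigma\Lambda_{i+1}=\Lambda_i$ for large $|i|$. Replace $\Lambda_i$ by $\sigma^j\Lambda_{i+j}$, where $j\gg0$ if $i\ge1$ and $j\ll0$ if $i\le0$. This changes finitely many localizations. On the resulting lattice, $\sigma$ has a matrix $\Phi\in\GL_r(\ok[t,(t-\theta)^{-1}])$.

For large $e$, the matrix $\Phi'=(t-\theta)^e\Phi$ is polynomial, and the entries of its inverse have negative degree. The operator $\sigma m=m^{(-1)}\Phi'$ on $\ok[t]^r$ strictly raises degrees, so this module is torsion free over $\ok[\sigma]$. Division with remainder by $\Phi'$ shows that it is finitely generated. It is therefore an Anderson $t$-motive. Its pre-$t$-motive is the tensor product of $M$ with the $e$-th power of the Carlitz motive, so $M$ is a $t$-motive.
\end{proof}

The second lemma supplies points of tori. It is a variant of the construction of CM $t$-motives from shtuka functions (cf.~\cite{BCPW22}).

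\begin{lemma}\label{L:CM}
Let $\nu:\Res_{E/F}\Gm\to\GL_r$ be a homomorphism with image $T_0$, and let $n\ge1$. There are a finite extension $L/k$ and a small $A_0\in T_0(L(t))$ such that:
\begin{enumerate}
\item $A_0\equiv1\bmod t^n$, and all non-constant poles of $A_0^{\pm1}$ lie in the orbit of $\theta$;
\item for infinitely many good places $\fp$, the element $N_\fp(A_0)\in T_0(F)$ generates a dense subgroup.
\end{enumerate}
The field $L$ may be replaced by any finite extension.
\end{lemma}
\begin{proof}
Choose a nonzero $a\in t\Fq[t]$ such that $\nu(1+aX)$ is $n$-normalized in a basis of $\cO_E$. Let $\fm$ be the divisor of zeros of $a$ on $C$. Take $\xi\in C(\ok)$ over $t=\theta$. Let $\xi_0\in C(\oFq)$ be its reduction with respect to $|\cdot|$, which lies over $t=\infty$.

Frobenius on the generalized Jacobian with modulus $\fm$ is killed by a polynomial $P=\sum c_jX^j\in\mathbb{Z}[X]$ with $P(1)\ne0$. One can take a power of $p$ times its characteristic polynomial on the semi-abelian quotient. Hence there is a function $f$, defined together with $\xi$ over a finite extension $L/k$, such that
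\[ \dv f=\sum_jc_j\bigl(\xi^{(j)}-\xi_0^{(j)}\bigr),\qquad f\equiv1\bmod\fm. \]
Write $f=1+az$ and put $A_0=\nu(f)$. Then (1) holds.

Consider a place at which $\xi$ does not reduce into $\fm$. Since $f=1$ along $\fm$, which meets every component, the divisor of $f$ on the constant model of $C$ has no vertical part. So $f$ reduces to a function with the reduced divisor, congruent to $1$ modulo $\fm$.

At the place $|\cdot|$ the reduced divisor is zero, so the reduction is $1$. Thus the coordinates of $z$ lie in $\TT$ and have norm less than $1$, and $A_0$ is small.

A finite place $\fp$ not dividing $a(\theta)$ is good. Let $w$ be the place of $E$ induced by $\fp$ through the embedding $\xi:E\to L$. The divisor of $N_\fp(f)\in E^\times$, away from $t=\infty$, is
\[ P(1)\sum_{j<\deg\fp}\bar\xi^{(j)}, \]
a nonzero multiple of $w$. For infinitely many $\fp$, the prime of $F$ below $w$ splits completely in $E$. The conjugates of $N_\fp(f)$ are then multiplicatively independent, which gives (2).
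\end{proof}

From now on, $G\subset\GL_r$ is an extension of a connected reductive group $\bar G$ by a split unipotent group $U$. Let $\bar G^{\rm sc}$ be the simply connected cover of the derived group of $\bar G$. Put $\tilde G=G\times_{\bar G}\bar G^{\rm sc}$, with projection $\iota:\tilde G\to G$. By (G3), $\tilde G\cong U\times\bar G^{\rm sc}$ as a variety, so $\tilde G$ is unirational.

\begin{lemma}\label{L:poly}
\begin{enumerate}
\item For some finite $\kappa/\Fq$ there is a morphism $\alpha:\mathbb{A}^N\to\tilde G$ over $\kappa(t)$ with $\alpha(0)=1$, having a rational section $\lambda$ that is defined at $1$ and satisfies $\lambda(1)=0$.
\item There is a morphism $u:\mathbb{A}^d\to U$ over $F$ with $u(0)=1$ such that, for each nonzero homomorphism $\chi:U\to\Ga$, we have $\chi u=\sum_j\chi_j(X_j)$, where the $\chi_j$ are additive polynomials, not all zero.
\end{enumerate}
\end{lemma}
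\begin{proof}
(1) Since $\oFq(t)$ is a $C_1$ field, $\bar G^{\rm sc}$ is quasi-split over some $\kappa(t)$ \cite[8.6]{BS68}. The points of a quasi-split simply connected semisimple group over any field are generated by those of the unipotent radicals of two opposite Borel subgroups \cite[Lemma~64]{St68}. These radicals are affine spaces. Applying this to the generic point, we obtain a morphism from an affine space to $\bar G^{\rm sc}$ with a rational section. The same then holds for $\tilde G$. Choose a rational point at which the section is defined, and translate the source and the target.

(2) The subgroup $U_1$ generated by commutators and $p$-th powers is split, by (G1) and (G3). Also $U/U_1\cong\Ga^d$. Take for $u$ a section of $U\to U/U_1$ with $u(0)=1$. Every $\chi$ factors through $U/U_1$.
\end{proof}

\subsection{Sufficiency}
Assume condition (2) of Theorem~\ref{T:B}. We construct a matrix to which both Proposition~\ref{P:crit} and Lemma~\ref{L:move} apply.

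\subsubsection{The torus}
Let $T$ be a maximal $F$-torus of $G$, split by $E$. It maps isomorphically onto a maximal torus of $\bar G$. Choose $\mu\in X_*(T)$ that pairs nontrivially with every root of $\bar G$ and whose image generates the Galois module $X_*(S)\otimes\mathbb{Q}$. Let $\nu:\Res_{E/F}\Gm\to T$ be the norm of $\mu$, and let $T_0$ be its image.

The torus $T_0$ surjects onto $S$ and acts nontrivially on every root group of $\bar G$. So the normal subgroup of $G$ that it generates surjects onto $\bar G$. The quotient by this subgroup is unipotent, and hence the subgroup is $\Gt$.

\subsubsection{The conjugating elements}
Rescale $\alpha$, adjusting $\lambda$ accordingly, so that $\iota\alpha$ has polynomial entries with coefficients in $\kappa[t]$. Let $\omega$ be a dominant rational map over $F$ from an affine space to $\tilde G$, with $\omega(0)=1$. Put
\[ \eta(X,X')=\lambda\bigl(\omega(X)\omega(X')^{-1}\bigr). \]
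Rescale $\omega$ so that $\iota\omega$ and the coordinates of $\eta$ are $1$-normalized. We have
\begin{equation}\label{E:eta}
\eta(X,X)=0,\qquad\iota\alpha\bigl(\eta(X,X')\bigr)=\iota\omega(X)\,\iota\omega(X')^{-1}.
\end{equation}

The values of $\iota\omega$ at points with coordinates in $\Fq[t]$ are dense in $\iota(\tilde G)$, and $G=T\iota(\tilde G)$. By (G1) there are such points $x_1,\dots,x_m$ for which, with $\gamma_i=\iota\omega(x_i)$, the product $\prod_i\gamma_i^{-1}T_0\gamma_i$ is dense in $\Gt$. Let $n$ be given by Proposition~\ref{P:crit}, with every $T_i$ equal to $T_0$.

\subsubsection{The equation}
Take $A_0$ and $L\supset\kappa$ from Lemma~\ref{L:CM}. Take places $\fp_1,\dots,\fp_m$ as in part (2) of that lemma, lying over distinct finite places of $k$ other than $(\theta)$. Choose $s,s_1,\dots,s_m\in k^\times$, of absolute value less than $1$, with $s\equiv0$ and $s_i\equiv\delta_{ij}$ modulo $\fp_j$. Put $x=\sum_is_ix_i$.

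Let $y\in L[t]^N$ be the truncation modulo $t^n$ of the power series $\eta(x,x^{(1)})$. Then $\|y\|<1$. At $\fp_i$, both $x$ and $x^{(1)}$ reduce to $x_i$, so $y$ reduces to $0$ by \eqref{E:eta}.

Rescale $u$ so that it is $n$-normalized, and put
\[ B=u\Bigl(\frac{s}{(t-\theta)^{1+p}},\dots,\frac{s}{(t-\theta)^{1+dp}}\Bigr),\qquad A=\iota\alpha(y)\,A_0\,B. \]
The matrix $A\in G(L(t))$ is small, and the non-constant poles of $A^{\pm1}$ lie in the orbit of $\theta$. By Lemma~\ref{L:move} it defines a $t$-motive.

\subsubsection{The Galois group}
We check the three conditions of Proposition~\ref{P:crit}.

At $\fp_i$, the factors $\iota\alpha(y)$ and $B$ are integral and reduce to $1$. Hence $N_{\fp_i}(A)=N_{\fp_i}(A_0)$, and (1) holds.

Put $V=\iota\omega(x)$. By \eqref{E:eta} we have $A\equiv V(V^{(1)})^{-1}\bmod t^n$. So $V^{-1}\Psi_A\bmod t^n$ is fixed by twisting and has coefficients in $\Fq$. Since $\|V^{-1}\Psi_A-1\|<1$, it follows that $\Psi_A\equiv V\bmod t^n$. The reduction of $V$ at $\fp_i$ is $\gamma_i$, so (2) holds.

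Finally, let $Q$ be a nontrivial commutative unipotent quotient of $G$. As $\bar G$ has no nontrivial unipotent quotient, $U$ surjects onto $Q$. So $Q$ is split and has $\Ga$ as a quotient. Let $\chi:G\to\Ga$ be the composite map. Then $\chi(A_0)=0$, and $\chi(\iota\alpha(y))$ has no non-constant pole.

By Lemma~\ref{L:poly}(2), $\chi(B)$ is a nonempty sum of terms whose only non-constant pole is $\theta$. Their pole orders have the form $(1+jp)p^{e_j}$ for distinct $j$, so they are distinct. Hence $\chi(A)$ has exactly one pole in the orbit of $\theta$, and Lemma~\ref{L:poles} gives (3).

Therefore $\Gamma_{\Psi_A}=G$, and the proof of Theorem~\ref{T:B} is complete.

\begin{thebibliography}{BCPW22}
\bibitem[A86]{A86} G.~W. Anderson, \emph{$t$-motives}, Duke Math. J. 53 (1986).
\bibitem[ABP04]{ABP04} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. 160 (2004).
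\bibitem[B91]{B91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BS68]{BS68} A.~Borel and T.~A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968).
\bibitem[BCPW22]{BCPW22} W.~D. Brownawell, C.-Y. Chang, M.~A. Papanikolas and F.-T. Wei, \emph{Function field analogue of Shimura's conjecture on period symbols}, preprint, 2022.
\bibitem[CP12]{CP12} C.-Y. Chang and M.~A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, J. Amer. Math. Soc. 25 (2012).
\bibitem[CGP15]{CGP15} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[DR10]{DR10} M.~Dettweiler and S.~Reiter, \emph{Rigid local systems and motives of type $G_2$}, Compos. Math. 146 (2010).
\bibitem[D60]{D60} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. 82 (1960).
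\bibitem[H05]{H05} J.~Hartmann, \emph{On the inverse problem in differential Galois theory}, J. Reine Angew. Math. 586 (2005).
\bibitem[M14]{M14} A.~Maier, \emph{A difference version of Nori's theorem}, Math. Ann. 359 (2014).
\bibitem[Mat04]{Mat04} B.~H. Matzat, \emph{Frobenius modules and Galois groups}, in: Galois theory and modular forms, Kluwer, 2004.
\bibitem[P08]{P08} M.~A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. 171 (2008).
\bibitem[R]{R} Z.~Rosengarten, \emph{Extensions of unirational groups}, arXiv preprint.
\bibitem[S88]{S88} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.
\bibitem[S94]{S94} J.-P. Serre, \emph{Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques}, Proc. Sympos. Pure Math. 55 (1994).
\bibitem[St68]{St68} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
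\bibitem[T95]{T95} A.~Tamagawa, \emph{The Tate conjecture and the semisimplicity conjecture for $t$-modules}, RIMS K\^oky\^uroku 925 (1995).
\bibitem[TT79]{TT79} C.~Tretkoff and M.~Tretkoff, \emph{Solution of the inverse problem of differential Galois theory in the classical case}, Amer. J. Math. 101 (1979).
\bibitem[Y14]{Y14} Z.~Yun, \emph{Motives with exceptional Galois groups and the inverse Galois problem}, Invent. Math. 196 (2014).
\end{thebibliography}
\end{document}
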